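\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\j}{\mathbf{j}}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
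\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Failure of weak stability for Navier-Stokes-Maxwell]{Failure of weak stability for the three-dimensional Navier-Stokes-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The incompressible Navier-Stokes-Maxwell system with Ohm's law is shown not to be weakly stable in the energy class. The equations are considered in $\R^3$, with body forces in $L^2(0,T;\dot H^{-1})$ as in the Leray-Hopf theory. An arbitrarily small force and external current are constructed for which no limit point of the Leray-type regularized solutions is a weak solution. Furthermore, there are smooth solutions without external current whose initial data and forces converge strongly and whose fields converge weakly to zero, while the Lorentz forces converge strongly to a limit which is not a gradient. The proofs use Besicovitch-type families of light rays, geometric optics, and a weighted $L^2$ estimate for the regularized system. The existence problem for the unforced system is not decided.
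\end{abstract}

\keywords{Navier-Stokes-Maxwell system, Leray solutions, weak stability, Lorentz force, Besicovitch sets, geometric optics.}

\subjclass[2020]{35Q35, 35Q61, 35D30, 76W05.}

\maketitle

\section{Introduction}\label{sec.intro}

Plasmas and other conducting fluids are often described by magnetohydrodynamics, where the displacement current is dropped and the magnetic field solves a parabolic equation. For rapidly varying fields, the displacement current has to be kept, and one arrives at the Navier-Stokes-Maxwell system. Its energy identity gives a meaning to every term in the equations, so one may expect that Leray's compactness method \cite{Ler34} applies. The obstacle is the Lorentz force, a product of two quantities for which the energy yields only weak convergence. It is a long-standing question whether the equations supply the missing compactness \cite{ArGa20,ArSa19,GIM14}. We show that the answer is negative in three space dimensions, if the usual body forces of the Leray-Hopf theory are admitted.

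The model consists of the following equations. They are posed in $\R^3$ for $0<t<1$, and all physical constants are set to one.

\smallskip
{\bf Navier-Stokes equations.}
The velocity $\u$ and the pressure $p$ satisfy
\begin{equation}\label{1.u}
  \pa_t\u + \u\cdot\na\u - \Delta\u + \na p = \j\times\B + \f, \quad \diver\u=0,
\end{equation}
where $\j$ is the current density, $\B$ the magnetic field, and $\f$ a given body force. We write $\|\cdot\|$ and $\|\cdot\|_{-1}$ for the norms of $L^2=L^2(\R^3)$ and $\dot H^{-1}=\dot H^{-1}(\R^3)$. In the absence of the Lorentz force $\j\times\B$, equations \eqref{1.u} are weakly stable for initial data in $L^2$ and forces in $L^2(0,1;\dot H^{-1})$. This means that weak limits of exact or regularized solutions with bounded energy and dissipation are again solutions \cite{Ler34,Tem77}.

\smallskip
{\bf Maxwell equations and Ohm's law.}
The electric and magnetic fields solve
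\begin{equation}\label{1.M}
  \pa_t\E - \curl\B = -\j-\J, \quad \pa_t\B + \curl\E = 0, \quad \diver\B=0, \quad \j = \E+\u\times\B,
\end{equation}
where $\J\in L^2(0,1;L^2)$ is a given external current. Smooth solutions to \eqref{1.u}-\eqref{1.M} fulfill
\begin{equation}\label{1.en}
  \frac12\frac{d}{dt}\big(\|\u\|^2+\|\E\|^2+\|\B\|^2\big) + \|\na\u\|^2 + \|\j\|^2
  = \langle\f,\u\rangle - \langle\J,\E\rangle.
\end{equation}
Accordingly, a {\em weak solution} is a distributional solution such that $\u,\E,\B\in L^\infty(0,1;L^2)$ and $\na\u,\j\in L^2(0,1;L^2)$.

The available existence results require more than these bounds. In two space dimensions, Masmoudi \cite{Mas10} proved global well-posedness for initial fields in $H^s$, $s>0$. Small solutions in critical spaces were constructed in \cite{GIM14,IbKe11}. Ars\'enio and Gallagher \cite{ArGa20} obtained global weak solutions in three dimensions if the initial fields are small in $\dot H^s$ for some $s\in[1/2,3/2)$. The construction of solutions from \eqref{1.en} alone is described as a central open problem in \cite{HIS26}. Recently, Yu \cite{Yu26a} proved compactness of the fields and existence of finite-energy solutions for a one-dimensional compressible model. Closest to our subject is the paper \cite{Yu26b} on compactness and Lorentz defects for the Maxwell-Ohm equations with a prescribed velocity. The difficulty addressed here is to reconcile a defect with the momentum balance \eqref{1.u} and strongly convergent forces.

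\smallskip
{\bf Regularized system.}
Let $R_\eps$ be the convolution in $x$ with $\eps^{-3}\zeta(x/\eps)$, where $\zeta\ge0$ is a fixed smooth even function with unit integral and support in the unit ball. Leray's regularization, extended to the coupling terms, reads as
\begin{align}
  & \pa_t\u + R_\eps\u\cdot\na\u - \Delta\u + \na p = R_\eps(\j\times\B) + \f, \quad \diver\u=0, \label{1.ru} \\
  & \pa_t\E - \curl\B = -\j-\J, \quad \pa_t\B + \curl\E = 0, \quad \j = \E+R_\eps\u\times\B, \label{1.rM} \\
  & \u(0)=\E(0)=\B(0)=0. \label{1.ric}
\end{align}
The nonlinearities are locally Lipschitz continuous from $L^2$ to $H^{-1}$ in \eqref{1.ru} and from $L^2$ to $L^2$ in \eqref{1.rM}, and \eqref{1.en} remains true. Hence, the Banach fixed-point theorem, applied with the heat semigroup and the unitary Maxwell group, gives a unique solution $(\u_\eps,\E_\eps,\B_\eps)\in C^0([0,1];L^2)$ with $\na\u_\eps\in L^2(0,1;L^2)$. By \eqref{1.en}, every sequence $\eps\to0$ has a subsequence along which these solutions converge weakly in $L^2(0,1;L^2)$. We call the limits {\em limit points} of the scheme.

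A regularization of the coupling terms was used by Jochmann \cite{Joc96} for a drift-diffusion Maxwell model and by Zamponi and J\"ungel \cite{ZaJu16} for a spin drift-diffusion Maxwell-Landau-Lifshitz system. In those models, the fields are multiplied only by compact quantities, and the limit points are solutions.

\smallskip
{\bf Main results.}
Our {\em first result} states that the scheme can fail along every sequence $\eps\to0$.

\begin{theorem}[Failure of the regularization]\label{thm.reg}
For every $\kappa>0$, there exist
$$
  \f\in C^0([0,1];\dot H^{-1}), \quad \J\in C^0([0,1];L^2)
$$
with norms at most $\kappa$, compactly supported in space and smooth for $t>0$, such that no limit point of the scheme \eqref{1.ru}-\eqref{1.ric} is a weak solution to \eqref{1.u}-\eqref{1.M}.
\end{theorem}

Our {\em second result} involves neither a regularization nor an external current.

\begin{theorem}[Failure of weak stability]\label{thm.stab}
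Let $\J=0$ and $\kappa>0$. There exist smooth solutions $(\u_n,\E_n,\B_n)$ to \eqref{1.u}-\eqref{1.M} with smooth forces $\f_n$, all supported in a fixed ball, such that
$$
  \u_n(0)=0, \quad \E_n(0),\ \B_n(0)\to0\ \mbox{strongly in }L^2, \quad
  \f_n\to\f\ \mbox{strongly in }L^2(0,1;\dot H^{-1}),
$$
where $\f$ has norm at most $\kappa$, and
\begin{align*}
  \u_n\to\u &\quad\mbox{strongly in }C^0([0,1];H^1), \\
  \E_n,\ \B_n,\ \j_n\rightharpoonup0 &\quad\mbox{weakly in }L^2(0,1;L^2), \\
  \j_n\times\B_n\to\bPhi &\quad\mbox{strongly in }L^2(0,1;\dot H^{-1}).
\end{align*}
The field $\bPhi$ is not a gradient, and the limit $(\u,0,0)$ is not a weak solution with force $\f$.
\end{theorem}

Some comments are in order. The oscillations which produce $\bPhi$ do not come from a lack of compactness of the data. They are created by the evolution. They are also unrelated to possible singularities of the Navier-Stokes equations, since $\u\in C^0([0,1];H^1)$.

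As in the nonuniqueness theorem of \cite{ABC22}, the body force is an essential part of the construction. The theorems do not assert that weak solutions fail to exist, and they do not cover the case $\f=0$, for which the existence problem is posed in \cite{ArGa20,GIM14}. They show that a proof of weak stability for $\f=0$, if there is one, must break down under arbitrarily small, strongly convergent forces in the energy class.

The nonlinear part of the proof resembles an estimate in \cite{ZaJu16}. There, the regularized system is controlled by a quadratic functional different from the physical energy, and the sources in the Maxwell equations are absorbed by the dissipation of the other equations. We control the distance from a reference state $(\bU,\overline\E,\overline\B)$, using
\begin{equation}\label{1.S}
  S(t) = \|\E-\overline\E\|^2 + \|\B-\overline\B\|^2 + \frac1g\|\u-\bU\|^2,
  \quad g\ge\max\{1,\|R_\eps\bU\|_{L^\infty}\}.
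\end{equation}
The relative energy would give a growth rate of order $g^2$. The weight $1/g$ reduces the rate to about $1.3\,g$, and it is decisive that the factor is smaller than two.

The geometric part uses thin tubes which overlap heavily and whose continuations are disjoint, as in Fefferman's work on the ball multiplier \cite{Fef71}. We take the explicit lines of Keich \cite{Kei99} and the $L^2$ bound of C\'ordoba \cite{Cor77}, and we distribute many small copies of them at a density determined by capacity, in the spirit of Cioranescu and Murat \cite{CiMu97}. The comparison of a linear growth rate with a quadratic error is familiar from the theory of nonlinear instability \cite{Gre00}.

Section \ref{sec.strat} describes the construction informally. Theorem \ref{thm.reg} is proved in Section \ref{sec.reg}, and Theorem \ref{thm.stab} is derived from the same construction in Section \ref{sec.stab}.


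\section{Strategy of the proofs}\label{sec.strat}

The energy of a high-frequency wave with direction $\omega$ changes along a light ray at the rate $\u\cdot\omega-1$. To produce a defect from vanishing data, we need rays along which $\u\cdot\omega$ is not integrable at $t=0$. A velocity in $H^1$ is large only on sets of small Newtonian capacity. On the other hand, a Lorentz force in $\dot H^{-1}$ cannot be carried by a set of zero capacity. Thus, the rays have to occupy sets of very small capacity at early times and a set of positive capacity at later times.

Such rays are constructed in the {\em first step}. Consider rays in a plane whose directions differ by at most $\theta$. In a frame moving with one of them, they slide along a transversal line, up to an error of order $\theta^2$. The capacity of a very thin neighborhood of a finite union of intervals on a line is proportional to its total length. Arranging the rays as in a planar Besicovitch set, we make this length small during one time interval and large afterwards. We repeat the construction on time intervals $I_k$ accumulating at $t=0$. This gives a velocity $\bU=\sum_k\bU_k$, small in $H^1$, such that $\bU_k$ multiplies the energy on the rays by about $e^{k^2}$.

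In the {\em second step}, we place waves on the rays and solve the Maxwell equations with the given velocity. This suffices for Theorem \ref{thm.stab}. For Theorem \ref{thm.reg}, the external current emits one wave for each $k$. The $k$th wave is damped by $\bU_k$, is unaffected by $\bU_{k-1}$, and is amplified by $\bU_{k-2},\ldots,\bU_1$. If $R_\eps$ resolves $\bU_1,\ldots,\bU_{n-1}$ and averages out $\bU_{n+1},\bU_{n+2},\ldots$, then wave number $n+1$ reaches a fixed amplitude $\delta$. Its frequency tends to infinity as $\eps\to0$.

In the {\em third step}, we use \eqref{1.S} to show that the solution to \eqref{1.ru}-\eqref{1.ric} differs from this linear picture by $O(\delta^2)$. The waves produce a defect of order $\delta^2$ in the Lorentz force, and the nonlinear corrections change it only by $O(\delta^3)$.


\section{Proof of Theorem \ref{thm.reg}}\label{sec.reg}

\subsection{Families of light rays}\label{sec.rays}

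Let $l\ge2$ be an even integer. For $\alpha\in\{0,1\}^l$ and $s,\xi\in\R$, we define
\begin{align*}
  & p_\alpha(s) = \sum_{i=1}^l\alpha_i2^{-i}\Big(s-\frac il\Big), \quad
  m_s(\xi) = \#\big\{\alpha:|\xi-p_\alpha(s)|\le2^{-l}\big\}, \\
  & K_s = \big\{\xi:|\xi-p_\alpha(s)|\le3\cdot2^{-l}\mbox{ for some }\alpha\big\}.
\end{align*}
Note that $\int_\R m_s^2d\xi\ge\int_\R m_sd\xi=2$. The following properties are classical \cite{Cor77,Kei99}; we include the short proof. In this subsection, $C$ denotes absolute constants.

\begin{lemma}[Planar compression]\label{lem.plane}
It holds that
$$
  |K_s|\le\frac Cl\ \mbox{ for }0\le s\le\frac12, \qquad
  \int_\R m_s^2d\xi\le C\ \mbox{ for }s\ge2, \qquad
  \int_{-1}^2\int_\R m_s^2d\xi ds\le Cl.
$$
\end{lemma}

\begin{proof}
Let $0\le s\le1/2$ and choose $k\le l/2+1$ with $k-1\le ls<k$. The terms with $i\ge k$ contribute at most $\sum_{i\ge k}2^{-i}(i-k+1)/l=4\cdot2^{-k}/l$ to $|p_\alpha(s)|$. There are $2^{k-1}$ choices for the other digits, so
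$$
  |K_s|\le2^{k-1}\big(8\cdot2^{-k}/l+6\cdot2^{-l}\big)\le4/l+6\cdot2^{-l/2}.
$$

Let $s\ge2$ and let $k$ be the first index at which $\alpha$ and $\alpha'$ differ. Since $s-i/l$ is decreasing in $i$ and at least one, we have $|p_\alpha(s)-p_{\alpha'}(s)|\ge(s-k/l)2^{-l}\ge2^{-l}$. Thus $m_s\le3$.

Finally, the slopes of the $p_\alpha$ are distinct multiples of $2^{-l}$. If two slopes differ by $k2^{-l}$, the corresponding strips $\{|\xi-p_\alpha(s)|\le2^{-l}\}$ intersect in a set of area $4\cdot2^{-l}/k$. Summing over all pairs proves the last bound.
\end{proof}

Let $\e_1,\e_2,\e_3$ be the standard basis. A {\em beam} is a pair $(\omega,a)$, where $a\in C_0^\infty(\R^3)$ and $\omega$ is a unit vector with $\omega_2=0$ and $\omega_3>0$. Its {\em rays} are the curves $t\mapsto y+t\omega$ with $y\in\supp a$. We set $\omega^\perp=\e_2\times\omega$. A {\em family} $\cF$ is a finite set of beams such that $\sum\|a\|^2=1$ and such that different beams with the same direction have disjoint supports. Its density is
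$$
  \mu_t[\cF](x) = \sum_{(\omega,a)\in\cF}a(x-t\omega)^2.
$$
We recall that $\|\mu\|_{-1}^2=\iint G(x-x')\mu(x)\mu(x')dxdx'$ with $G(x)=1/(4\pi|x|)$. In particular, $|\nu|\le\mu$ implies that $\|\nu\|_{-1}\le\|\mu\|_{-1}$. We will split
\begin{equation}\label{3.G}
  G=G_d+G^d, \quad G_d=\min\{G,1/(4\pi d)\}, \quad d>0.
\end{equation}

\begin{lemma}[Refinement of families]\label{lem.ref}
Let $0<\tau\le1/4$, let $l\ge2$ be even, and let $\cF^\sigma$, $\sigma\in\{1,0,-1\}$, be families. Set $s=t/\tau-1$ and $I=[\tau,3\tau/2]$. For all sufficiently small $\theta>0$, there exist families $\cG^\sigma$ and a smooth divergence-free field $\V$ on $I\times\R^3$ with the following properties. Here, $\rho=\theta^{3/2}$, and $o(1)$ refers to $\theta\to0$ and is uniform in $t$, $x$, and $\eps$.
\begin{enumerate}[\rm(i)]
\item Every ray of $\cG^\sigma$ is within $o(1)$ of a ray of $\cF^\sigma$, in position for $0\le t\le1$ and in direction. The support of $\V$ is within $o(1)$ of these rays.
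\item For $0\le t\le1$, it holds that $\|\mu_t[\cG^\sigma]-\mu_t[\cF^\sigma]\|_{-1}^2\le Cl^{-1/2}\int_\R m_s^2d\xi$.
\item For $t\in I$, it holds that
$$
  |\V|\le1+o(1), \quad \|\na\V\|^2\le Cl^{-1/2}, \quad \|\V\|_{L^1}+\|\pa_t\V\|_{L^{6/5}}=o(1).
$$
\item Let $t\in I$ and let $x$ have distance at most $\rho$ from $\supp\mu_t[\cG^\sigma]$. For every $\eps>0$, there exists $\vartheta\in[0,1]$ such that $R_\eps\V(t,x)=\sigma\vartheta\e_3+o(1)$. If $\eps\le\rho$, then $R_\eps\V(t,x)=\V(t,x)=\sigma\e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $c'$, $C'>0$ may depend on $\tau$, $l$, $\zeta$, and the given families, but not on $\theta$. We set
$$
  L=\log(1/\theta), \quad N=\lceil l^{1/2}L/\theta\rceil, \quad h=c_0N^{-1/3},
$$
where $c_0>0$ is small and independent of $\theta$. Then $\theta^2\ll\rho\ll\theta^{5/4}\ll\theta^{9/8}\ll1/N\ll\theta\ll h$.

{\em Step 1: Definition of $\cG^\sigma$.}
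We tile $\R^3$ by cubes $Q$ of side $\sqrt h$. To each $Q$ and each beam $(\omega,a)\in\cF^\sigma$, we assign $N\int_Qa^2dx$ points of $h\Z^3\cap Q$. The numbers are rounded up or down so that each $\sigma$ receives $N$ points in total. As the profiles are bounded, all $3N$ points can be taken distinct if $c_0$ is small. The rounding errors add up to $O(h^{-3/2})=o(N)$. Hence, the points of a beam, with weights $1/N$, converge weakly to $a^2dx$.

A grid plane orthogonal to $\e_2$ contains at most $C'h^{-2}$ of the points. After moving each point by at most $h/4$ in the direction $\e_2$, we may therefore assume that
\begin{equation}\label{3.sep}
  \mbox{the second coordinates of any two points differ by at least }c'/N.
\end{equation}
We denote the points by $y^i$, the directions of their beams by $\omega^i$, and their labels by $\sigma_i$. For each $i$, we introduce moving orthonormal coordinates by
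$$
  x-y^i-t\omega^i = \xi_1(\omega^i)^\perp+\xi_2\e_2+\xi_3\omega^i, \quad r=(\xi_2^2+\xi_3^2)^{1/2}.
$$
Fix $a_0\in C_0^\infty((-1,1)^3)$ with $\|a_0\|=1$, and set $v_\alpha=\theta p_\alpha'/\tau$. The family $\cG^\sigma$ consists of the beams
$$
  \omega^{i,\alpha} = v_\alpha(\omega^i)^\perp+(1-v_\alpha^2)^{1/2}\omega^i, \quad
  a^{i,\alpha} = \frac{1}{(N\theta\rho^2)^{1/2}}\,
  a_0\bigg(\frac{\xi_1-\theta p_\alpha(-1)}{2^{-l}\theta},\frac{\xi_2}{\rho},\frac{\xi_3}{\rho}\bigg)\bigg|_{t=0}
$$
with $\sigma_i=\sigma$ and $\alpha\in\{0,1\}^l$. Each of them has mass $2^{-l}/N$. Beams with the same $i$ have different directions, and beams with different $i$ have disjoint supports by \eqref{3.sep}. Thus, $\cG^\sigma$ is a family, and its rays satisfy (i).

{\em Step 2: Proof of (ii).}
Let $\nu_i$ be the density at time $t$ of the $2^l$ beams with index $i$. The beam $(i,\alpha)$ is centered at $\xi_1=\theta p_\alpha(s)$ and has moved in $\xi_3$ by at most $\theta^2/\tau^2\le\rho$. Hence, $\nu_i$ has mass $1/N$, is supported in $|\xi_1|\le C'\theta$, and satisfies
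\begin{equation}\label{3.nu}
  \nu_i\le\frac{C}{N\theta\rho^2}\,m_s(\xi_1/\theta)\,1_{\{r\le3\rho\}}.
\end{equation}
The average of $G(x-x')$ over two cross sections is at most $C/(\rho+|\xi_1-\xi_1'|)$. The integral of this kernel over $|\xi_1'|\le C'\theta$ is at most $CL$ for small $\theta$. By Young's convolution inequality,
\begin{equation}\label{3.self}
  \sum_i\|\nu_i\|_{-1}^2\le\frac{CL}{N\theta}\int_\R m_s^2d\xi\le Cl^{-1/2}\int_\R m_s^2d\xi.
\end{equation}

Next, we estimate the interaction of $\nu_i$ and $\nu_{i'}$ for $i\neq i'$. The centers $y^i+t\omega^i$ belonging to one of the finitely many original beams move rigidly and are $h/2$-separated. So a ball of radius $d\ge h$ contains at most $C'Nd^3$ centers, and in particular at most $C'$ centers if $d=h$. By \eqref{3.sep} and \eqref{3.nu},
$$
  G*\nu_i\le\frac{C'}{N\theta}\log(C'N\theta)\le C'\frac{\log L}{L}\quad\mbox{on }\supp\nu_{i'}.
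$$
Consequently, the pairs whose centers are closer than $h$ contribute $o(1)$ in total. For the other pairs, $|x-x'|$ is comparable to the distance of the centers. A summation over dyadic distances gives, for fixed $d>0$,
\begin{equation}\label{3.cross}
  \sum_{i\neq i'}\iint G^d(x-x')\nu_i(x)\nu_{i'}(x')dxdx'\le C'd^2+o(1).
\end{equation}

We insert \eqref{3.G} into $\|\mu_t[\cG^\sigma]-\mu_t[\cF^\sigma]\|_{-1}^2$. Since $G_d$ is Lipschitz continuous, its contribution is $o(1)$ by the weak convergence from Step 1. Since $G^d\ge0$, its contribution is at most the sum of the $G^d$-energies of the two densities. The first one is bounded by \eqref{3.self} and \eqref{3.cross}, and the second one by $C'd^2$. We choose first $d$ and then $\theta$ small. The errors are absorbed because $\int_\R m_s^2d\xi\ge2$.

{\em Step 3: Definition of $\V$ and proof of (iii).}
Let $\chi_0$, $\chi_1:\R\to[0,1]$ be smooth, with $\chi_0=1$ on $[-2,2]$, $\supp\chi_0\subset[-3,3]$, $\chi_1=1$ on $(-\infty,-1/8]$, and $\chi_1=0$ on $[0,\infty)$. In the coordinates of the $i$th point, we set
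\begin{align*}
  & \psi_i = \bigg(1-\prod_\alpha\Big(1-\chi_0\big(2^l(\xi_1/\theta-p_\alpha(s))\big)\Big)\bigg)\,
  \chi_1\bigg(\frac{\log(r/\theta^{5/4})}{L}\bigg), \\
  & \V_i = \curl(-\xi_2\psi_i\e_1) = \psi_i\e_3-\xi_2\na\psi_i\times\e_1,
  \qquad \V=\sum_i\sigma_i\V_i.
\end{align*}
Then $\psi_i=1$ on the $2\rho$-neighborhood of $\supp\nu_i$, and $\psi_i$ is supported in $\{\xi_1\in\theta K_s,\ r\le\theta^{5/4}\}$. By \eqref{3.sep}, these supports are disjoint.

Each derivative of the first factor of $\psi_i$ costs at most $C'/\theta$, which is smaller than $1/(L\theta^{5/4})$. With $r_*=\max\{r,\rho\}$, it follows that $|\na_{t,x}^k\psi_i|\le C/(Lr_*^k)$ for $k=1,2$, and hence
\begin{equation}\label{3.V}
  |\V_i-\psi_i\e_3|\le\frac CL, \quad |\na_{t,x}\V_i|\le\frac{C}{Lr_*}.
\end{equation}
For $t\in I$, we have $0\le s\le1/2$, and Lemma \ref{lem.plane} yields
$$
  \|\na_{t,x}\V\|^2\le CN\theta|K_s|\,\frac{1+\log(\theta^{5/4}/\rho)}{L^2}\le\frac{CN\theta}{lL}\le Cl^{-1/2}.
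$$
The support of $\V(t)$ has measure at most $CN\theta^{7/2}=o(1)$. The remaining claims in (iii) follow from \eqref{3.V} and H\"older's inequality.

{\em Step 4: Proof of (iv).}
Let $x$ be within $\rho$ of $\supp\nu_i$. The claim for $\eps\le\rho$ is clear from Step 3. If $\eps\le\theta^{9/8}$, the ball of radius $\eps$ around $x$ does not meet the support of any other $\V_{i'}$. Then $R_\eps\V=\sigma_i(R_\eps\psi_i)\e_3+O(1/L)$ at $x$, and $0\le R_\eps\psi_i\le1$. If $\eps>\theta^{9/8}$, we use that $\V$ is supported in slabs of width $2\theta^{5/4}$ whose midplanes are $c'/N$-separated. This gives $|R_\eps\V|\le C'\theta^{5/4}(\eps^{-1}+N)=o(1)$, and we take $\vartheta=0$.
\end{proof}


\subsection{Construction of the velocity and the force}\label{sec.vel}

Let $M$ be a large integer. We set $t_0=1$ and, for $k\ge1$,
\begin{align*}
  & t_k=4^{-k}, \quad I_k=[t_k,3t_k/2], \quad l_k=(32^kM)^4, \quad \eta_k=e^{-k^4}/M, \\
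  & \Gamma_k=1^2+\cdots+k^2, \quad \bar g_k=1.1\,k^2/|I_k|=2.2\,k^24^k.
\end{align*}
For $k\le0$, let $\Gamma_k=0$. We choose $g_k\in C_0^\infty(\R)$, supported in the interior of $I_k$, such that $\int g_kdt=k^2$ and $0\le g_k\le1.05\,k^2/|I_k|$.

We start from $\cF_0^1=\cF_0^0=\{(\e_3,a_0)\}$ and $\rho_0=1/100$. In the $k$th step, we apply Lemma \ref{lem.ref} with $\tau=t_k$, $l=l_k$, and
$$
  (\cF^1,\cF^0,\cF^{-1}) = (\cF_{k-1}^1,\cF_{k-1}^1,\cF_{k-1}^0).
$$
We denote the resulting objects by $\cF_k^\sigma$, $\V_k$, $\rho_k$, and we set $\bU_k=g_k\V_k$. The parameter $\theta$ is taken so small that $\rho_k<\rho_{k-1}/2$, that the distances in (i) are at most $2^{-k}\rho_{k-1}$, that the error in (iv) is at most $\eta_k/\bar g_k$, and that
\begin{align}
  & |\bU_k|\le\bar g_k, \quad \|\na\bU_k\|\le C2^{-k}/M, \quad
  \|\bU_k\|+\|\bU_k\|_{L^4}+\|\pa_t\bU_k\|_{L^{6/5}}\le\eta_k, \label{3.U} \\
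  & |R_\eps\bU_k|\le\eta_k\quad\mbox{for }\eps\ge\rho_{k-1}. \label{3.invis}
\end{align}
This is possible by (iii). All directions satisfy $\omega_3\ge0.99$, and all rays and all $\bU_k$ are supported in $|x|\le t+2$. We define
\begin{equation}\label{3.f}
  \bU=\sum_{k\ge1}\bU_k, \quad \f^*=\pa_t\bU+\diver(\bU\otimes\bU)-\Delta\bU.
\end{equation}
The intervals $I_k$ are disjoint. By \eqref{3.U}, we have $\bU\in C^0([0,1];H^1)$, $\bU(0)=0$, and $\f^*\in C^0([0,1];\dot H^{-1})$, with norms at most $C/M$. We fix $M$ so large that $\|\f^*(t)\|_{-1}\le\kappa/2$ and
\begin{equation}\label{3.small}
  \|\bU(t)\|_{L^3}\|\w\|_{L^6}\le\tfrac14\|\na\w\|\quad\mbox{for all }\w\in H^1,\ t\in[0,1].
\end{equation}
From now on, the constants $c$, $C>0$ may depend on $M$.

A ray of $\cF_k^\sigma$ stays within $\rho_i$ of its ancestor in step $i<k$. The ancestors of a ray of $\cF_k^1$ all have the label $1$. For a ray of $\cF_k^{-1}$, the labels in the steps $i\le k$ are
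\begin{equation}\label{3.label}
  \sigma_k=-1, \quad \sigma_{k-1}=0, \quad \sigma_i=1\ \mbox{ for }i\le k-2.
\end{equation}

Let $h_k(t)^2$ be the right-hand side of (ii) in the $k$th step. By Lemma \ref{lem.plane}, we have $h_k(t)\le Cl_k^{-1/4}$ for $t\ge3t_k$ and $\|h_k\|_{L^2(0,1)}\le Cl_k^{1/4}$. Therefore, $H=\|a_0^2\|_{-1}+\sum_kh_k$ is finite for every $t>0$, and
\begin{equation}\label{3.H}
  \|\mu_t[\cF_k^\sigma]\|_{-1}\le H(t), \quad \|H\|_{L^2(t_i,1)}\le C32^i, \quad
  \|\mu[\cF_k^\sigma]\|_{L^2(0,1;\dot H^{-1})}\le C32^k.
\end{equation}
Moreover, $(\mu_t[\cF_k^1])_k$ is a Cauchy sequence in $\dot H^{-1}$ for every $t>0$.


\subsection{Analysis of the linear Maxwell equations}\label{sec.max}

For a given velocity $\W$, we consider $\F=(\E,\B)$ solving
\begin{equation}\label{3.lin}
  \pa_t\E-\curl\B+\E+\W\times\B=-\J, \quad \pa_t\B+\curl\E=0, \quad \diver\B=0.
\end{equation}

\begin{lemma}[Geometric optics]\label{lem.wkb}
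Let $\cF$ be one of the families $\cF_k^\sigma$, and let $\W$ be smooth with bounded derivatives of all orders. For each beam $(\omega,a)\in\cF$, let $A$ be a smooth function supported on its rays. Set
\begin{align*}
  & \phi=\lambda(x\cdot\omega-t), \quad q=2(\pa_t+\omega\cdot\na)A+(1-\W\cdot\omega)A, \\
  & \J=-\sqrt2\sum q\cos\phi\ \omega^\perp,
\end{align*}
where the sums run over the beams. Then \eqref{3.lin} has a smooth solution, supported in $|x|\le3$, such that, as $\lambda\to\infty$,
\begin{align}
  & \|\F\|_{H^{-1}}\to0, \quad \|\J\|^2\to\sum\|q\|^2, \quad |\F|^2\to2\sum A^2\quad\mbox{in }\dot H^{-1}, \label{3.w1} \\
  & (\E+\W\times\B)\times\B\to\sum A^2(\omega-\W+W_2\e_2)\quad\mbox{in }\dot H^{-1}. \label{3.w2}
\end{align}
The convergence is uniform in $t\in[0,1]$ and for $\W$ and $A$ with uniformly bounded derivatives. If all amplitudes $A$ vanish for $t\le t_*$, then so does $\F$.
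\end{lemma}

\begin{proof}
For one beam, we introduce the potentials
$$
  \mathbf{A}=\frac{\sqrt2}{\lambda}A\sin\phi\ \omega^\perp, \quad
  P=\frac{\sqrt2}{\lambda^2}\big(\omega^\perp\cdot\na A-A\,\W\cdot\omega^\perp\big)\cos\phi,
$$
and the fields
$$
  \E'=-\pa_t\mathbf{A}+\na P=\sqrt2A\cos\phi\ \omega^\perp+O(\lambda^{-1}), \quad
  \B'=\curl\mathbf{A}=\sqrt2A\cos\phi\ \e_2+O(\lambda^{-1}).
$$
They satisfy the last two equations in \eqref{3.lin} exactly. Up to terms of order $\lambda^{-1}$,
\begin{align*}
  -\pa_t^2\mathbf{A}-\curl\curl\mathbf{A} &= \sqrt2\cos\phi\,\big(2(\pa_tA+\omega\cdot\na A)\,\omega^\perp-(\omega^\perp\cdot\na A)\,\omega\big), \\
  \pa_t\na P &= \sqrt2\cos\phi\,\big(\omega^\perp\cdot\na A-A\,\W\cdot\omega^\perp\big)\,\omega, \\
  \E'+\W\times\B' &= \sqrt2A\cos\phi\,\big((1-\W\cdot\omega)\,\omega^\perp+(\W\cdot\omega^\perp)\,\omega\big).
\end{align*}
The right-hand sides add up to $\sqrt2q\cos\phi\,\omega^\perp$. Thus, the sum $\F'$ of these fields over all beams solves \eqref{3.lin} with a residual of order $\lambda^{-1}$ in $L^2$ and of order one in $H^1$.

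Let $\F$ be the exact solution with $\F(0)=\F'(0)$. The statements on its support follow from uniqueness and the finite speed of propagation. By the energy estimates for \eqref{3.lin}, $\F-\F'$ is of order $\lambda^{-1}$ in $L^2$ and of order one in $H^1$. Hence, it tends to zero in $L^{12/5}$. As $L^{6/5}$ embeds into $\dot H^{-1}$, we may replace $\F$ by its leading terms in the quadratic expressions.

Products of different beams either vanish or oscillate with the nonzero spatial frequencies $\lambda(\omega\pm\omega')$, and they disappear in the limit. For a single beam, we use $2\cos^2\phi=1+\cos2\phi$, $\omega^\perp\times\e_2=\omega$, and $(\W\times\e_2)\times\e_2=-\W+W_2\e_2$.
\end{proof}

We now define the external current. Let $k\ge3$ and let $b_k(t)$ increase smoothly from zero to one on $[t_k/2,t_k]$, with $|b_k'|\le C4^k$. We apply Lemma \ref{lem.wkb} to $\cF_k^{-1}$, $\W=R_\eps(\bU_1+\cdots+\bU_k)$, and
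\begin{equation}\label{3.A}
  A(t,y+t\omega) = b_k(t)a(y)\exp\bigg(-\frac{\omega_3\Gamma_{k-2}+t}{2}
  +\frac12\int_0^t\omega\cdot\W(t',y+t'\omega)dt'\bigg).
\end{equation}
We denote the frequency, the current, and the solution by $\lambda_k$, $\J_k$, and $\F_k=(\E_k,\B_k)$. Since $\W=0$ for $t\le t_k$, we find that
$$
  q=2b_k'(t)a(x-t\omega)e^{-(\omega_3\Gamma_{k-2}+t)/2}.
$$
Thus, $\J_k$ does not depend on $\eps$. The field $\F_k$ depends on $\eps$ and vanishes for $t\le t_k/2$. As $\W=R_\eps\bU$ for $t\ge t_k/2$, it solves \eqref{3.lin} with the velocity $R_\eps\bU$.

For fixed $k$, all derivatives of $\W$ and $A$ are bounded uniformly in $\eps$. We can therefore choose $\lambda_3,\lambda_4,\ldots$ successively and independently of $\eps$ such that the errors in \eqref{3.w1}-\eqref{3.w2} are at most $\eta_k$ and
\begin{equation}\label{3.orth}
  \|\F_k(t)\|_{H^{-1}}\|\F_i(t)\|_{H^1}\le\eta_k\quad\mbox{for }3\le i<k.
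\end{equation}
Let $\J^*=\sum_{k\ge3}\J_k$ and $\F^*=\sum_{k\ge3}\F_k$. The $\J_k$ have disjoint supports in time and $\|\J_k\|^2\le C16^ke^{-0.99\Gamma_{k-2}}+\eta_k$. So $\J^*$ belongs to $C^0([0,1];L^2)$ and is smooth for $t>0$.

For $\eps\le\rho_2$, we define $n=n(\eps)\ge3$ by $\rho_n<\eps\le\rho_{n-1}$. Then $n\to\infty$ as $\eps\to0$. We set $D=(1/2,1)\times\R^3$ and note that $\bU=0$ in $D$. Finally, we fix the test function
\begin{equation}\label{3.test}
  \bphi(t,x)=\chi(t)\bphi_0(x),
\end{equation}
where $\chi\in C_0^\infty(1/2,1)$ is nonnegative with unit integral, and $\bphi_0\in C_0^\infty(\R^3)$ is divergence-free and equal to $\e_3$ for $|x|\le4$.

\begin{lemma}[Estimates for the linear fields]\label{lem.lin}
The series $\F^*$ converges in $C^0([0,1];L^2)$. It solves \eqref{3.lin} with $\W=R_\eps\bU$, $\J=\J^*$, and zero initial data. Uniformly in $\eps$,
\begin{equation}\label{3.pot}
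  \big\||\F^*(t)|^2\big\|_{-1}\le Ce^{-0.99\Gamma_{i-3}}H(t)\quad\mbox{for }t_i\le t\le t_{i-1},\ i\ge1.
\end{equation}
Let $\Y_\eps=(\Y_\eps^E,\Y_\eps^B)=\F_n+\F_{n+1}+\F_{n+2}$. Then $\F^*-\Y_\eps$ is relatively compact in $L^2(D)$, $\Y_\eps\rightharpoonup0$ weakly in $L^2(D)$, and
\begin{equation}\label{3.low}
  \liminf_{\eps\to0}\int_D\bphi\cdot(\Y_\eps^E\times\Y_\eps^B)dxdt\ge c>0.
\end{equation}
\end{lemma}

\begin{proof}
Consider a ray of $\cF_k^{-1}$ and let $1\le m\le k$. By Lemma \ref{lem.ref} (iv), $\omega\cdot R_\eps\bU_m$ lies on this ray between $0$ and $\sigma_m\omega_3g_m$, up to an error $\eta_m$. Here, $\sigma_m$ is given by \eqref{3.label}. Taking into account \eqref{3.invis} as well, we obtain
\begin{equation}\label{3.gain}
  \int_{I_m}\omega\cdot R_\eps\bU_m\,dt=\sigma_m\vartheta_m\omega_3m^2+O(\eta_m), \quad \vartheta_m\in[0,1],
\end{equation}
where $\vartheta_m=1$ for $m\le n-1$ and $\vartheta_m=0$ for $m\ge n+1$.

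Let $\beta_k(t)$ be the supremum, over all rays, of the factor multiplying $a(y)$ in \eqref{3.A}. Let $t_i\le t\le t_{i-1}$. Then only the intervals $I_m$ with $m\ge i$ contribute to \eqref{3.A}. There are three cases.

If $k\le i-2$, then $\F_k(t)=0$. If $i-1\le k\le i+1$, only labels $\sigma_m\le0$ occur, so that
$$
  \beta_k(t)^2\le Ce^{-0.99\Gamma_{k-2}}\le Ce^{-0.99\Gamma_{i-3}}.
$$
If $k\ge i+2$, the square of the factor is bounded on each ray by
$$
  C\exp\Big(-\omega_3\big(\Gamma_{i-1}+(1-\vartheta_{k-2})(k-2)^2+\vartheta_kk^2\big)\Big).
$$
We have $\vartheta_k=1$ for $k\le n-1$ and $\vartheta_{k-2}=0$ for $k\ge n+3$. Hence, in the third case,
\begin{equation}\label{3.beta}
  \beta_k(t)^2\le Ce^{-0.99\Gamma_{i-1}}\times
  \begin{cases} 1 & \mbox{if }k\in\{n,n+1,n+2\}, \\ e^{-0.99(k-2)^2} & \mbox{otherwise}. \end{cases}
\end{equation}

By \eqref{3.w1} and \eqref{3.H},
$$
  \|\F_k\|^2\le2\beta_k^2+C\eta_k, \quad \big\||\F_k|^2\big\|_{-1}\le2\beta_k^2H+\eta_k.
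$$
The above bounds show that $\sum_k\sup_t\|\F_k\|<\infty$, which proves the first claim. The map $\F\mapsto\||\F|^2\|_{-1}^{1/2}$ satisfies the triangle inequality, since it is the supremum of $(\int v|\F|^2dx)^{1/2}$ over all $v\ge0$ with $\|\na v\|\le1$. Summing over $k\ge i-1$ and using $H\ge c$ gives \eqref{3.pot}.

In $D$, estimate \eqref{3.beta} applies with $i=1$ to all $k\ge3$. Each $\F_k$ is bounded in $H^1(D)$ uniformly in $\eps$ and is supported in a fixed ball. Together with the summable bound in \eqref{3.beta}, this yields the compactness of $\F^*-\Y_\eps$. Furthermore, $\Y_\eps$ is bounded in $L^2(D)$ and tends to zero in $L^2(1/2,1;H^{-1})$.

By \eqref{3.orth}, products of different $\F_k$ do not contribute to the limit in \eqref{3.low}. By \eqref{3.w2},
$$
  \int_D\bphi\cdot(\E_k\times\B_k)dxdt=\sum\omega_3\int_D\chi A^2dxdt+O(\eta_k),
$$
and the main term is nonnegative. For $k=n+1$, we have $\vartheta_k=0$, $\sigma_{k-1}=0$, and $\vartheta_m=1$ for $m\le k-2$. So the integrals \eqref{3.gain} add up to $\omega_3\Gamma_{k-2}+O(1)$. Then $A(t,y+t\omega)^2\ge ca(y)^2$ in $D$, and \eqref{3.low} follows.
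\end{proof}


\subsection{Uniform estimates for the regularized problem}\label{sec.est}

Let $0<\delta\le1$, and let $(\u,\E,\B)$ solve \eqref{1.ru}-\eqref{1.ric} with
$$
  \f=\f^*, \quad \J=\delta\J^*.
$$
We compare this solution with $\bU$ and $\overline\F=(\overline\E,\overline\B)=\delta\F^*$. To this end, we set
\begin{align*}
  & \w=\u-\bU, \quad \widetilde\E=\E-\overline\E, \quad \widetilde\B=\B-\overline\B, \\
  & \bar\j=\overline\E+R_\eps\bU\times\overline\B, \quad
  \y=\widetilde\E+R_\eps\bU\times\widetilde\B, \quad \z=R_\eps\w\times\B,
\end{align*}
so that $\j=\bar\j+\y+\z$. The error terms are measured by
$$
  \Lambda(t)=\big\||\overline\F(t)|^2\big\|_{-1}, \quad
  \Lambda_0(t)=\|R_\eps\bU-\bU\|_{L^4}\|\bU\|_{L^4}.
$$

\begin{lemma}[Weighted $L^2$ estimate]\label{lem.S}
Let $g\ge1$ be a constant such that $|R_\eps\bU|\le g$ on some time interval. Then the functional \eqref{1.S} satisfies on this interval
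$$
  \frac{dS}{dt}+\frac{1}{10g}\|\z\|^2\le(1.3\,g+8)S+C\big(g^2\Lambda^2+\Lambda_0^2\big).
$$
\end{lemma}

\begin{proof}
{\em Step 1: Energy balances.}
Subtracting \eqref{3.lin} from \eqref{1.rM} and using that the Maxwell group is unitary, we find that
\begin{equation}\label{3.eM}
  \frac12\frac{d}{dt}\big(\|\widetilde\E\|^2+\|\widetilde\B\|^2\big)=-\langle\y+\z,\widetilde\E\rangle.
\end{equation}
By \eqref{1.ru} and \eqref{3.f},
$$
  \pa_t\w+R_\eps\u\cdot\na\w+(R_\eps\w+R_\eps\bU-\bU)\cdot\na\bU-\Delta\w+\na p=R_\eps(\j\times\B).
$$
We test this equation with $\w$ and observe that $\langle R_\eps\w,\j\times\B\rangle=-\langle\j,\z\rangle$. After an integration by parts in the transport terms, \eqref{3.small} gives
\begin{equation}\label{3.eu}
  \frac12\frac{d}{dt}\|\w\|^2+\frac34\|\na\w\|^2+\|\z\|^2
  \le-\langle\y,\z\rangle-\langle\bar\j,\z\rangle+\Lambda_0\|\na\w\|.
\end{equation}

{\em Step 2: Estimate of $\langle\bar\j,\z\rangle$.}
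There is no uniform pointwise bound for $\overline\F$, so we use its potential $\Pi=G*|\overline\F|^2$ instead. We test $-\Delta\Pi=|\overline\F|^2$ with $v^2/(\Pi+\gamma)$, where $v\in C_0^\infty(\R^3)$, apply Young's inequality, and let $\gamma\to0$. This gives $\int v^2|\overline\F|^2\Pi^{-1}dx\le\|\na v\|^2$, which extends to all $v\in H^1$. Moreover, $\int\Pi|\overline\F|^2dx=\Lambda^2$. With $\Omega=\{\Pi>1/g\}$, we infer that
$$
  \int_\Omega|\overline\F|^2dx\le g\Lambda^2, \quad
  \int_{\R^3\setminus\Omega}|R_\eps\w|^2|\overline\F|^2dx\le\frac1g\|\na\w\|^2.
$$
We have $|\bar\j|\le2g|\overline\F|$, and outside of $\Omega$ we use $|\z|\le|R_\eps\w|(|\overline\F|+|\widetilde\B|)$. This leads to
$$
  |\langle\bar\j,\z\rangle|\le2g^{3/2}\Lambda\|\z\|+2g\Lambda\|\na\w\|+2g^{1/2}\|\na\w\|\,\|\widetilde\B\|.
$$
By Young's inequality, \eqref{3.eu} becomes
\begin{equation}\label{3.eu2}
  \frac12\frac{d}{dt}\|\w\|^2+\frac{19}{20}\|\z\|^2
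  \le-\langle\y,\z\rangle+4g\|\widetilde\B\|^2+C\big(g^3\Lambda^2+\Lambda_0^2\big).
\end{equation}

{\em Step 3: Absorption of the source.}
We divide \eqref{3.eu2} by $g$ and add \eqref{3.eM}. The terms involving $\y$ or $\z$ on the right-hand side satisfy
\begin{align*}
  -\langle\y,\widetilde\E\rangle-\Big\langle\z,\widetilde\E+\frac\y g\Big\rangle
  &\le\frac{9}{10g}\|\z\|^2+\frac{10g}{36}\Big\|\widetilde\E+\frac\y g\Big\|^2-\langle\y,\widetilde\E\rangle \\
  &=\frac{9}{10g}\|\z\|^2+\frac g4\Big\|\widetilde\E-\frac\y g\Big\|^2+\frac{g}{36}\Big\|\widetilde\E+\frac\y g\Big\|^2.
\end{align*}
We have $|\widetilde\E-\y/g|\le|\widetilde\E|+|\widetilde\B|$ and $|\widetilde\E+\y/g|\le2|\widetilde\E|+|\widetilde\B|$. So the last two terms are at most $(1/2+5/36)gS\le0.65\,gS$. Multiplication by two proves the lemma.
\end{proof}

\begin{lemma}[Distance from the linear fields]\label{lem.dist}
There exists $C>0$, independent of $\delta$, such that
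$$
  \limsup_{\eps\to0}\Big(\|\B-\overline\B\|_{L^2(D)}+\|\j-\overline\E\|_{L^2(D)}\Big)\le C\delta^2.
$$
\end{lemma}

\begin{proof}
We set
$$
  Z=\|\w\|^2+\|\widetilde\E\|^2+\|\widetilde\B\|^2, \quad
  d_i=\int_{t_i}^{t_{i-1}}\big(\bar g_i^2\Lambda^2+\Lambda_0^2\big)dt,
$$
and note that $S\le Z\le gS$. We apply Lemma \ref{lem.S} with $g=\bar g_i$ on $I_i$, and with $g=1$ on the rest of $[t_i,t_{i-1}]$, where $\bU=0$. As $1.3\,\bar g_i|I_i|=1.43\,i^2$, Gronwall's lemma yields
$$
  \sup_{[t_i,t_{i-1}]}Z\le C\bar g_ie^{1.43\,i^2}\big(Z(t_i)+d_i\big).
$$
By \eqref{3.invis}, we may take $g=1$ on the whole interval $[0,t_n]$. Since $Z(0)=0$, this gives $Z(t_n)\le C\sum_{i>n}d_i$. We iterate from $i=n$ down to $i=1$ and use $\prod_{m\le i}(C\bar g_m)\le e^{Ci^2}$:
\begin{equation}\label{3.sum}
  \sup_{[t_1,1]}Z\le C\sum_{i\ge1}e^{1.43\,\Gamma_i+Ci^2}d_i.
\end{equation}
By \eqref{3.pot}, \eqref{3.H}, and $\Gamma_{i-3}\ge\Gamma_i-3i^2$,
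$$
  \int_{t_i}^{t_{i-1}}\bar g_i^2\Lambda^2dt\le C\delta^4e^{-1.98\,\Gamma_i+Ci^2}.
$$
As $\Gamma_i\ge i^3/3$, these terms contribute at most $C\delta^4$ to \eqref{3.sum}. The integral of $\Lambda_0^2$ over $[t_i,t_{i-1}]$ is bounded by $4\eta_i^4$ and tends to zero as $\eps\to0$ for each $i$. Its total contribution tends to zero by dominated convergence.

Integrating the inequality of Lemma \ref{lem.S} with $g=1$ over $(1/2,1)$, we obtain the same bound for $\|\z\|_{L^2(D)}^2$. It remains to observe that $\j-\overline\E=\widetilde\E+\z$ in $D$.
\end{proof}


\subsection{The limit $\eps\to0$}\label{sec.eps}

We restore the index $\eps$. Let $(\u,\E,\B)$ be a limit point, attained along a sequence $\eps\to0$. We pass to further subsequences without relabeling.

By \eqref{1.en}, $\u_\eps$ is bounded in $L^2(0,1;H^1)$, and by \eqref{1.ru}, $\pa_t\u_\eps$ is bounded in $L^2(0,1;H^{-3})$. The Aubin-Lions lemma \cite{Sim87} shows that $\u_\eps$ and $R_\eps\u_\eps$ converge to $\u$ strongly in $L^2(0,1;L^2_{\rm loc})$. In particular, $\j_\eps\rightharpoonup\j=\E+\u\times\B$ weakly in $L^2(0,1;L^2)$. We test \eqref{1.ru} with the function $\bphi$ from \eqref{3.test}. All terms except the Lorentz force converge to their counterparts in \eqref{1.u}, and $R_\eps\bphi\to\bphi$ uniformly. If $(\u,\E,\B)$ were a weak solution, we would therefore have $\int_D\bphi\cdot(\j_\eps\times\B_\eps)\to\int_D\bphi\cdot(\j\times\B)$. Equivalently,
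\begin{equation}\label{3.zero}
  \int_D\bphi\cdot\big((\j_\eps-\j)\times(\B_\eps-\B)\big)dxdt\to0.
\end{equation}

By Lemma \ref{lem.lin}, we may assume that $\F^*-\Y_\eps$ converges strongly in $L^2(D)$, while $\Y_\eps\rightharpoonup0$. Lemma \ref{lem.dist} and the weak lower semicontinuity of the norm then imply that
$$
  \limsup_{\eps\to0}\Big(\|\j_\eps-\j-\delta\Y_\eps^E\|_{L^2(D)}
  +\|\B_\eps-\B-\delta\Y_\eps^B\|_{L^2(D)}\Big)\le C\delta^2.
$$
In view of \eqref{3.low}, the lower limit of the integral in \eqref{3.zero} is at least $c\delta^2-C\delta^3$. The constants depend neither on $\delta$ nor on the sequence. We fix $\delta>0$ so small that this number is positive and that $\sup_t\|\delta\J^*(t)\|\le\kappa$. Then \eqref{3.zero} fails for every limit point, and Theorem \ref{thm.reg} is proved.
\qed


\section{Proof of Theorem \ref{thm.stab}}\label{sec.stab}

We use the objects of Section \ref{sec.vel}. In this section, $n$ is the index of the sequence and is unrelated to $\eps$.

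{\em Step 1: Definition of the solutions.}
Let $\u_n=\bU_1+\cdots+\bU_n$ and $\gamma_n=g_1+\cdots+g_n$. By Lemma \ref{lem.ref} (iv), we have $\u_n=\gamma_n(t)\e_3$ on the rays of $\cF_n^1$. We apply Lemma \ref{lem.wkb} to this family, with $\W=\u_n$ and
$$
  A(t,x)=\delta\,a(x-t\omega)\exp\bigg(-\frac t2-\frac{\omega_3}{2}\int_t^1\gamma_ndt'\bigg).
$$
Then $q=0$, so there is no external current. We choose the frequency so large that the errors in \eqref{3.w1}-\eqref{3.w2} are at most $1/n$, and we call the solution $(\E_n,\B_n)$. With $\j_n=\E_n+\u_n\times\B_n$, $p=0$, and
$$
  \f_n=\pa_t\u_n+\diver(\u_n\otimes\u_n)-\Delta\u_n-\j_n\times\B_n,
$$
we obtain a smooth solution to \eqref{1.u}-\eqref{1.M}, supported in $|x|\le3$. It satisfies $\u_n(0)=0$ and
$$
  \|\E_n(0)\|^2+\|\B_n(0)\|^2\le2\delta^2e^{-0.99\Gamma_n}+C/n\to0.
$$
By \eqref{3.U}, $\u_n\to\bU$ in $C^0([0,1];H^1)$ and $\f_n+\j_n\times\B_n\to\f^*$ in $C^0([0,1];\dot H^{-1})$.

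{\em Step 2: Strong convergence of the Lorentz force.}
By \eqref{3.w2}, it is sufficient to prove that
$$
  \bPhi_n=\sum A^2(\omega-\gamma_n\e_3)
$$
converges in $L^2(0,1;\dot H^{-1})$. Let $\mu_t^n=\mu_t[\cF_n^1]$. For $t\le t_n$, we have $|\bPhi_n|\le\delta^2e^{-0.99\Gamma_n}\mu_t^n$. So the norm of $\bPhi_n$ in $L^2(0,t_n;\dot H^{-1})$ tends to zero by \eqref{3.H}. For $t_i\le t\le t_{i-1}$ and $i\le n$,
\begin{equation}\label{4.dom}
  |\bPhi_n|\le\delta^2(1+\bar g_i)e^{-0.99\Gamma_{i-1}}\mu_t^n.
\end{equation}
Again by \eqref{3.H}, the functions $1_{(t_n,1)}\|\bPhi_n\|_{-1}$ have a common majorant in $L^2(0,1)$ with norm at most $C\delta^2$. It remains to prove convergence for fixed $t>0$.

Along a subsequence, the probability measures $\sum_{\cF_n^1}a(y)^2dy\otimes\delta_\omega$ on the space of rays converge weakly. For $t>0$ and large $n$, both $\mu_t^n$ and $\bPhi_n(t)$ are images of these measures under $(y,\omega)\mapsto y+t\omega$, with continuous weights which do not depend on $n$. Hence, they converge weakly as measures to limits $\mu_t$ and $\bPhi(t)$. By \eqref{4.dom},
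$$
  |\bPhi_n(t)-\bPhi(t)|\le C(t)(\mu_t^n+\mu_t).
$$

We know from Section \ref{sec.vel} that $\mu_t^n\to\mu_t$ in $\dot H^{-1}$. Thus, the $G$-energy of $\mu_t^n+\mu_t$ converges to that of $2\mu_t$. The same holds for the continuous kernel $G_d$ in \eqref{3.G}, and consequently for $G^d$. Since the $G_d$-energy of $\bPhi_n(t)-\bPhi(t)$ tends to zero,
$$
  \limsup_{n\to\infty}\|\bPhi_n(t)-\bPhi(t)\|_{-1}^2
  \le4C(t)^2\iint G^d(x-x')d\mu_t(x)d\mu_t(x').
$$
The right-hand side tends to zero as $d\to0$, because $\mu_t$ has finite energy. By dominated convergence,
$$
  \j_n\times\B_n\to\bPhi, \quad \f_n\to\f:=\f^*-\bPhi\quad\mbox{in }L^2(0,1;\dot H^{-1}).
$$
The norm of $\f$ is at most $\kappa/2+C\delta^2\le\kappa$ if $\delta$ is small.

{\em Step 3: Identification of the limit.}
By \eqref{1.en}, the sequences $\E_n$, $\B_n$, and $\j_n$ are bounded in $L^2(0,1;L^2)$. They converge weakly to zero by \eqref{3.w1} and the strong convergence of $\u_n$. For the divergence-free test function \eqref{3.test}, we have
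$$
  \int_0^1\langle\bPhi,\bphi\rangle dt
  =\lim_{n\to\infty}\delta^2\sum_{\cF_n^1}\omega_3\|a\|^2\int_{1/2}^1\chi(t)e^{-t}dt
  \ge0.99\,e^{-1}\delta^2>0,
$$
so $\bPhi$ is not a gradient. The limit velocity $\u=\bU$ satisfies
$$
  \pa_t\u+\u\cdot\na\u-\Delta\u=\f+\bPhi.
$$
Therefore, $(\u,0,0)$ does not solve \eqref{1.u} with the force $\f$ for any pressure.
\qed


\begin{thebibliography}{99}

\bibitem{ABC22} D.~Albritton, E.~Bru\'e, and M.~Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. {\em Ann. of Math.} 196 (2022), 415--455.

\bibitem{ArGa20} D.~Ars\'enio and I.~Gallagher. Solutions of Navier-Stokes-Maxwell systems in large energy spaces. {\em Trans. Amer. Math. Soc.} 373 (2020), 3853--3884.

\bibitem{ArSa19} D.~Ars\'enio and L.~Saint-Raymond. {\em From the Vlasov-Maxwell-Boltzmann System to Incompressible Viscous Electro-magneto-hydrodynamics}, Vol.~1. European Mathematical Society, Z\"urich, 2019.

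\bibitem{CiMu97} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In: {\em Topics in the Mathematical Modelling of Composite Materials}, pp.~45--93. Birkh\"auser, Boston, 1997.

\bibitem{Cor77} A.~C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. {\em Amer. J. Math.} 99 (1977), 1--22.

\bibitem{Fef71} C.~Fefferman. The multiplier problem for the ball. {\em Ann. of Math.} 94 (1971), 330--336.

\bibitem{GIM14} P.~Germain, S.~Ibrahim, and N.~Masmoudi. Well-posedness of the Navier-Stokes-Maxwell equations. {\em Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 71--86.

\bibitem{Gre00} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. {\em Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{HIS26} H.~Houamed, S.~Ibrahim, and B.~Said-Houari. Optimal time-decay of global solutions to the Navier-Stokes-Maxwell system. Preprint, 2026. arXiv:2609.15095.

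\bibitem{IbKe11} S.~Ibrahim and S.~Keraani. Global small solutions for the Navier-Stokes-Maxwell system. {\em SIAM J. Math. Anal.} 43 (2011), 2275--2295.

\bibitem{Joc96} F.~Jochmann. Existence of weak solutions of the drift diffusion model coupled with Maxwell's equations. {\em J. Math. Anal. Appl.} 204 (1996), 655--676.

\bibitem{Kei99} U.~Keich. On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$. {\em Bull. London Math. Soc.} 31 (1999), 213--221.

\bibitem{Ler34} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\em Acta Math.} 63 (1934), 193--248.

\bibitem{Mas10} N.~Masmoudi. Global well posedness for the Maxwell-Navier-Stokes system in 2D. {\em J. Math. Pures Appl.} 93 (2010), 559--571.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Tem77} R.~Temam. {\em Navier-Stokes Equations. Theory and Numerical Analysis}. North-Holland, Amsterdam, 1977.

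\bibitem{Yu26a} C.~Yu. Global finite-energy weak solutions to the Navier-Stokes-Maxwell in 1D. Preprint, 2026. arXiv:2609.24960.

\bibitem{Yu26b} C.~Yu. Spectral compactness and critical Lorentz defects for Maxwell-Ohm evolution with prescribed velocity. Preprint, 2026. arXiv:2609.24962.

\bibitem{ZaJu16} N.~Zamponi and A.~J\"ungel. Analysis of a coupled spin drift-diffusion Maxwell-Landau-Lifshitz system. {\em J. Differential Equations} 260 (2016), 6828--6854. arXiv:1508.02660.

\end{thebibliography}

\end{document}
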